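# A short proof of the limiting distribution of the tensorial FOBI estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virta, Li, Nordhausen and Oja extended fourth order blind identification (FOBI) to matrices and tensors and derived the limiting distribution of the resulting unmixing estimates. We give a short, self-contained proof of their theorem and of its variance formulas. The estimate is described by two exact matrix equations in which no square root appears, and these are analysed using the independence of the rows of the latent matrix. Both versions of the method and tensors of all orders are covered by one argument, which also gives Fisher consistency. The proof needs six moments in place of eight and allows arbitrary invertible mixing matrices.

## 1. Introduction

### 1.1. Review of the matrix model and MFOBI

Consider a $p\times q$ random matrix
$$X=\mu+\Omega_LZ\Omega_R^\top, \tag{1}$$
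where $Z$ has independent standardized entries and $\Omega_L,\Omega_R$ are unknown invertible matrices. For $q=1$ this is the usual independent component model, which Cardoso's FOBI [1] solves by whitening the data and diagonalizing a matrix of fourth moments. Virta, Li, Nordhausen and Oja [7] perform these two steps from every direction of the array, and call the method MFOBI for matrices and TFOBI for tensors.

Their main theorem [7, Theorem 6.3.1] is a first-order expansion of the unmixing estimate, assuming identity mixing and finite eighth moments. It yields asymptotic normality with explicit variances [7, Corollary 6.3.1].

### 1.2. Review of the earlier proofs

For vectors, the limit theory of FOBI is due to Ilmonen, Nevalainen and Oja [3]; see also [5]. They expand the matrix that diagonalizes two root-$n$ consistent scatter matrices, and [4, Theorem 2.1] restates this result.

The proof in [7] is the only one we know for matrices and tensors. It expands two inverse square roots and a matrix of eigenvectors. It then writes an entry of the fourth moment matrix as a sum over eight or nine indices, depending on the version of the method, and linearizes the five or six estimated factors in turn. Consistency, the square root expansions and the diagonal entries are referred to [10]. The variances are assembled from two tables of covariances. The later papers [8, 9] study other tensorial estimates, again under identity or orthogonal mixing.

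### 1.3. A proof by rows

We keep the rows of $Z$ intact and work with their inner products. This removes work in three places.

1. The left standardization enters the fourth moment matrix only through the inverse covariance matrix, and it enters *linearly*. No square root has to be expanded.
2. A product in which some row occurs exactly once has mean zero. This leaves just two terms in that linear dependence. It also shows that the right standardization can be dropped without being expanded at all.
3. Conditioning on rows splits the leading term into uncorrelated parts, so no covariance tables are needed.

Some ingredients are borrowed. Writing FOBI as a problem for two matrices, with the inverse covariance inside the second, is standard for vectors [3, 4], and Step 3 of our main proof is a variant of the expansion in [3]. The treatment of centering is the textbook one for sample central moments [6], and the variance calculation is in the spirit of Hoeffding's decomposition [2]. The reduction of tensors to matrices by flattening is from [7]. All of these are proved below in the form needed. From probability we use only the law of large numbers, the central limit theorem and Slutsky's lemma.

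Section 2 fixes the notation and Section 3 contains the moment calculation. Section 4 derives the two equations and Fisher consistency, and Section 5 carries them over to tensors. The main theorem is proved in Section 6 from Lemmas 3.2.1 and 4.1.1. Section 7 concludes.

## 2. Notation

### 2.1. Moments and cross-moments

The rows of $Z$, written as column vectors, are $z_1,\dots,z_p\in\mathbb R^q$. Put
$$\xi_{kl}=\mathrm E z_{kl}^3,\qquad \beta_{kl}=\mathrm E z_{kl}^4,\qquad \omega_{kl}=\operatorname{var}(z_{kl}^3),$$
and $\xi_k=(\xi_{k1},\dots,\xi_{kq})^\top$. Averages over $l$ are denoted by $\bar\beta_k$ and $\bar\omega_k$, and $\delta_{kk'}=q^{-1}\sum_l\beta_{kl}\beta_{k'l}-\bar\beta_k\bar\beta_{k'}$. The average over an i.i.d. sample of size $n$ is $\mathrm E_n$, and $\bar Z=\mathrm E_nZ$.

For $k\ne k'$, the expansion in [7] is stated in terms of
$$\bar Q=\frac1q\mathrm E_n\sum_l\Big\{(z_{kl}^3-\xi_{kl})z_{k'l}+z_{kl}(z_{k'l}^3-\xi_{k'l})+\sum_{j\ne k,k'}z_{jl}^2z_{kl}z_{k'l}\Big\},$$
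$$\bar R^0=\frac1q\mathrm E_n\sum_{j=1}^p\sum_{l\ne l'}z_{kl}z_{jl}z_{jl'}z_{k'l'},\qquad \bar R^1=\frac1q\mathrm E_n\sum_{j=1}^p\sum_{l\ne l'}z_{jl}^2z_{kl'}z_{k'l'}.$$
In [7] these sums are split further according to whether $j=k$, $j=k'$ or neither.

### 2.2. Notation for matrices

The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. For positive definite $S$, the symbol $S^{-1/2}$ denotes any $A$ with $ASA^\top=I$. Every such $A$ satisfies $A^\top A=S^{-1}$.

The two versions of the method are indexed by $N\in\{0,1\}$. For symmetric $G$ and $K$ let
$$\Phi_0(G,K)=GKG,\qquad \Phi_1(G,K)=\operatorname{tr}(GK)\,G,\qquad \Phi_N(G)=\Phi_N(G,I).$$
Both maps are linear in $K$ and satisfy
$$\Phi_N(AGA^\top)=A\,\Phi_N(G,A^\top A)\,A^\top. \tag{2}$$
Multiplying out, and separating $l=l'$ from $l\neq l'$, shows that
$$\bar Q+\bar R^N=q^{-1}\mathrm E_nt_{kk'},\qquad t_{kk'}:=\Phi_N(ZZ^\top)_{kk'}-\xi_k^\top z_{k'}-z_k^\top\xi_{k'}. \tag{3}$$

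## 3. The independent component model

### 3.1. Matrix-valued model

**Definition 3.1.1.** The observations are i.i.d. copies of the matrix $X$ in (1), where $Z$ satisfies the following two assumptions.

**Assumption 1.** The entries of $Z$ are independent, with mean zero, variance one and finite fourth moments.

**Assumption 2.** The row averages $\bar\beta_1,\dots,\bar\beta_p$ are distinct.

We treat the left unmixing matrix; transposition gives the right one. A scalar can be moved between $\Omega_L$ and $\Omega_R$, so we normalize
$$M:=\Omega_R^\top\Omega_R,\qquad \operatorname{tr}M=q .$$
Under identity or orthogonal mixing, $M=I_q$.

### 3.2. Moments of the inner products of the rows

Set
$$a_0=p+q-2,\quad a_1=pq-1,\qquad d_0=q+1,\quad d_1=2,$$
and let $\Lambda$ be the diagonal matrix with entries $\lambda_k=\bar\beta_k+a_N$.

**Lemma 3.2.1.** *Let $k\ne k'$.*

*(i) If $\{u,v\}\neq\{k,k'\}$, a product of four entries of $Z$, taken from rows $k,k',u,v$ respectively, has mean zero. Its variance is finite if $Z$ has finite sixth moments.*

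*(ii) $\mathrm E\,\Phi_N(ZZ^\top,K)_{kk'}=q\,d_NK_{kk'}$ for every symmetric $K$, and $\mathrm E\,\Phi_N(ZZ^\top)=q\Lambda$.*

*Proof.* (i) One of the rows $k,k'$ supplies exactly one factor. That factor has mean zero and is independent of the other three, whose product is square integrable when sixth moments exist.

(ii) Let $g_{uv}=z_u^\top z_v$. Then
$$\mathrm Eg_{kk}=q,\qquad \mathrm Eg_{kk'}^2=q,\qquad \mathrm Eg_{kk}^2=q(\bar\beta_k+q-1).$$
The $(k,k')$ entry of $\Phi_N(ZZ^\top,K)$ is $\sum_{u,v}K_{uv}g_{ku}g_{vk'}$ for $N=0$ and $\sum_{u,v}K_{uv}g_{uv}g_{kk'}$ for $N=1$. By (i), only $(u,v)=(k,k')$ and $(k',k)$ contribute to the mean. They give $(q^2+q)K_{kk'}$ and $2qK_{kk'}$, respectively.

For $K=I$ the off-diagonal means therefore vanish. The diagonal means are
$$\sum_j\mathrm Eg_{kj}^2=\mathrm Eg_{kk}^2+(p-1)q,\qquad \sum_j\mathrm Eg_{jj}g_{kk}=\mathrm Eg_{kk}^2+(p-1)q^2,$$
which equal $q\lambda_k$ for $N=0$ and $N=1$, respectively. ∎

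## 4. From MFOBI to two equations

### 4.1. Standardization and rotation

In this subsection $\mathbb E$ stands for either $\mathrm E$, which gives the functional, or $\mathrm E_n$, which gives the estimate. Put $\tilde X=X-\mathbb EX$ and $\tilde Z=Z-\mathbb EZ$. MFOBI computes
$$S_L=q^{-1}\mathbb E\tilde X\tilde X^\top,\qquad S_R=p^{-1}\mathbb E\tilde X^\top\tilde X,$$
$$Y=S_L^{-1/2}\tilde X(S_R^{-1/2})^\top,\qquad B=q^{-1}\mathbb E\,\Phi_N(YY^\top).$$
It returns $\Gamma_L=W^\top S_L^{-1/2}$, where the columns of $W$ are orthonormal eigenvectors of $B$.

For any constant matrix $F$ we have $\mathrm E\,Z^\top FZ=\operatorname{tr}(F)I_q$, and similarly for $Z^\top$. Hence the population value of $S_L$ is $\Omega_L\Omega_L^\top$. Likewise, with $\tau^{-2}=\|\Omega_L\|^2/p$,
$$\text{the population value of } S_R \text{ is } \tau^{-2}\Omega_R\Omega_R^\top,\text{ and the sample value converges to it a.s.} \tag{4}$$
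In particular, the sample matrices are almost surely invertible for all large $n$. *Property (4), for some $\tau>0$, is all that we shall use about $S_R$.*

**Lemma 4.1.1.** *Let $A=S_L^{-1/2}\Omega_L$ and*
$$S=q^{-1}\mathbb E\,\tilde ZM\tilde Z^\top,\qquad P=\tau^{-2}\Omega_R^\top S_R^{-1}\Omega_R,\qquad T=q^{-1}\mathbb E\,\Phi_N(\tilde ZP\tilde Z^\top,S^{-1}).$$
*Then $B=\tau^4ATA^\top$, and $\Gamma:=\Gamma_L\Omega_L$ satisfies*
$$\Gamma S\Gamma^\top=I_p,\qquad \Gamma T\Gamma^\top\ \text{is diagonal}. \tag{5}$$
*The population value of $(S,P,T)$ is $(I_p,I_q,\Lambda)$, and the sample value converges to it almost surely.*

*Proof.* Since $S_L=\Omega_LS\Omega_L^\top$, we have $ASA^\top=I_p$ and so $A^\top A=S^{-1}$. Also $YY^\top=\tau^2A\tilde ZP\tilde Z^\top A^\top$, so (2) gives $B=\tau^4ATA^\top$. Now (5) follows from $\Gamma=W^\top A$.

The population values come from $\operatorname{tr}M=q$, property (4) and Lemma 3.2.1(ii). The sample $T$ is a polynomial in $P$, $S^{-1}$ and sample moments of order at most four, so the strong law gives the convergence. ∎

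### 4.2. Fisher consistency

**Theorem 4.2.1.** *At the population level, $A$ is orthogonal, $B=\tau^4A\Lambda A^\top$, and $\Gamma_L\Omega_L$ is a signed permutation matrix.*

*Proof.* Here $S=I_p$ and $T=\Lambda$, which gives the first two claims. By (5), the rows of $\Gamma$ are orthonormal eigenvectors of $\Lambda$, a diagonal matrix with distinct diagonal entries. ∎

## 5. Extension to tensor-valued data

### 5.1. Tensor model and flattening

Let
$$X=\mu+Z\odot_1\Omega_1\cdots\odot_r\Omega_r\in\mathbb R^{p_1\times\dots\times p_r},$$
where $\odot_m\Omega_m$ applies the invertible matrix $\Omega_m$ along the $m$th index. The flattening $Z_{(m)}$ is the matrix with rows indexed by the $m$th index and columns indexed by the other indices. We assume that each $Z_{(m)}$ satisfies Assumptions 1 and 2. Directly from the definitions,
$$(Z\odot_1A_1\cdots\odot_rA_r)_{(m)}=A_mZ_{(m)}\Big(\bigotimes_{s\ne m}A_s\Big)^{\top}, \tag{6}$$
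with the Kronecker factors ordered to match the columns.

TFOBI takes $S_m$ to be the matrix $S_L$ of $X_{(m)}$ and forms $Y=\tilde X\odot_1S_1^{-1/2}\cdots\odot_rS_r^{-1/2}$. It computes $B$ and $W$ from $Y_{(m)}$ as in Section 4.1 and returns $\Gamma_m=W^\top S_m^{-1/2}$.

### 5.2. Reduction to the matrix case

Put $\sigma_m=\|\Omega_m\|/\sqrt{p_m}$ and $\sigma=\sigma_1\cdots\sigma_r$. By (6), $X_{(m)}$ follows the normalized matrix model with
$$\Omega_L=(\sigma/\sigma_m)\,\Omega_m,\qquad \Omega_R=(\sigma_m/\sigma)\bigotimes_{s\ne m}\Omega_s. \tag{7}$$
Again by (6), $\Gamma_m$ is the matrix $\Gamma_L$ of Section 4.1 with $S_R$ replaced by $\bigotimes_{s\ne m}S_s$. The population value of $S_s$ is $(\sigma/\sigma_s)^2\Omega_s\Omega_s^\top$, so this replacement satisfies (4) with $\tau=\sigma^{1-r}$. Hence Lemma 4.1.1 and Theorem 4.2.1 hold in every mode. They give the recovery result of [7, Theorem 5.4.1 and Corollary 5.4.1].

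**Corollary 5.2.1.** *At the population level, $(X-\mu)\odot_1\Gamma_1\cdots\odot_r\Gamma_r=\tau Z$, up to permutations and sign changes in each mode.*

*Proof.* Each $\Gamma_m\Omega_m$ is $\sigma_m/\sigma$ times a signed permutation matrix, and $\prod_m(\sigma_m/\sigma)=\tau$. ∎

## 6. Limiting distributions

### 6.1. Limiting distribution of the MFOBI and TFOBI estimates

Hats now mark the sample versions of the matrices in Lemma 4.1.1. Thus $\hat\Gamma=(\hat\gamma_{kk'})=\hat\Gamma_L\Omega_L$, which is the estimate itself under identity mixing. Put
$$\bar s_{kk'}=q^{-1}\mathrm E_n\,z_k^\top Mz_{k'},\qquad b_N=a_N+d_N,$$
so that $b_0=2q+p-1$ and $b_1=pq+1$.

**Theorem 6.1.1.** *Let Assumptions 1 and 2 hold and let $Z$ have finite sixth moments. The order and signs of the rows of the estimate can be chosen so that $\hat\Gamma\to I_p$ almost surely and*
$$\sqrt n(\hat\gamma_{kk}-1)=-\tfrac12\sqrt n(\bar s_{kk}-1)+o_P(1),$$
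$$\sqrt n\,\hat\gamma_{kk'}=\sqrt n\;\frac{\bar Q+\bar R^N-(\bar\beta_k+b_N)\bar s_{kk'}}{\bar\beta_k-\bar\beta_{k'}}+o_P(1),\qquad k\ne k'.$$
*The same holds for TFOBI in each mode $m$, with $Z_{(m)}$ in place of $Z$ and with the mixing matrices (7).*

The case $\Omega_L=I_p$, $\Omega_R=I_q$ contains [7, Theorem 6.3.1], and the last sentence contains [7, Remark 6.3.1].

*Proof.* We use only Lemmas 3.2.1 and 4.1.1, so by Section 5.2 the argument covers tensors too. By the central limit theorem, $\bar Z=O_P(n^{-1/2})$ and
$$\hat S=(\bar s_{kk'})+O_P(n^{-1})=I_p+O_P(n^{-1/2}). \tag{8}$$

**Step 1: consistency.** Write $\hat\Gamma\hat T\hat\Gamma^\top=\hat\Lambda=\operatorname{diag}(\hat\lambda_k)$. Order the rows so that the $\hat\lambda_k$ are ranked like the $\lambda_k$, and choose their signs so that $\hat\gamma_{kk}\ge0$.

Almost surely $\hat S\to I_p$ and $\hat T\to\Lambda$. By (5), $\hat\Gamma$ is then bounded, and each of its limit points $U$ is orthogonal with $U\Lambda U^\top$ diagonal. The ordering forces $U\Lambda U^\top=\Lambda$, so $U$ is diagonal, and the signs force $U=I_p$. Hence $\hat\Gamma\to I_p$ and $\hat\Lambda\to\Lambda$.

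**Step 2: the off-diagonal entries of $\hat T$.** Fix $k\neq k'$. We remove $\hat S^{-1}$, $\hat P$ and the centering from $\hat T_{kk'}$, in that order.

By Lemma 3.2.1(ii) and the strong law, the linear map $K\mapsto q^{-1}\mathrm E_n\Phi_N(\tilde Z\hat P\tilde Z^\top,K)_{kk'}$ converges to $K\mapsto d_NK_{kk'}$. By (8), $\hat S^{-1}=I_p-(\hat S-I_p)+O_P(n^{-1})$. Therefore
$$\hat T_{kk'}=q^{-1}\mathrm E_n\Phi_N(\tilde Z\hat P\tilde Z^\top)_{kk'}-d_N\bar s_{kk'}+o_P(n^{-1/2}). \tag{9}$$

For a polynomial $f$ of degree at most four, the finite Taylor expansion of $f(Z-\bar Z)$ and the law of large numbers give
$$\mathrm E_nf(\tilde Z)=\mathrm E_nf(Z)-\langle \mathrm E\nabla f(Z),\bar Z\rangle+o_P(n^{-1/2}). \tag{10}$$
The entry $\Phi_N(Z\hat PZ^\top)_{kk'}$ is a linear combination of products $f$ as in Lemma 3.2.1(i), with $u=v$, and its coefficients are polynomials in $\hat P$. For each such $f$, that lemma and (10) give $\mathrm E_nf(\tilde Z)=O_P(n^{-1/2})$. Since $\hat P\to I_q$, we may replace $\hat P$ by $I_q$ in (9).

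Now apply (10) to $f=\Phi_N(ZZ^\top)_{kk'}$. A cubic monomial in the entries of $Z$ has mean zero unless it is a cube. The only terms of $f$ with a cube as a partial derivative are $z_{kl}^3z_{k'l}$ and $z_{kl}z_{k'l}^3$, $l=1,\dots,q$, each with coefficient one. Thus $\langle\mathrm E\nabla f,\bar Z\rangle=\mathrm E_n(\xi_k^\top z_{k'}+z_k^\top\xi_{k'})$, and (3) gives
$$\hat T_{kk'}=\bar Q+\bar R^N-d_N\bar s_{kk'}+o_P(n^{-1/2})=O_P(n^{-1/2}). \tag{11}$$

**Step 3: solving the equations.** By (5), $\hat\Gamma\hat T=\hat\Lambda(\hat\Gamma^\top)^{-1}=\hat\Lambda\hat\Gamma\hat S$. The $(k,k')$ entry of this identity is
$$\hat\gamma_{kk'}\,(\hat\lambda_k\hat S_{k'k'}-\hat T_{k'k'})=\sum_{j\ne k'}\hat\gamma_{kj}\,(\hat T_{jk'}-\hat\lambda_k\hat S_{jk'}).$$
The bracket on the left tends to $\bar\beta_k-\bar\beta_{k'}\ne0$. The brackets on the right contain only off-diagonal entries, so they are $O_P(n^{-1/2})$ by (8) and (11). By Step 1, the right side is therefore $\hat T_{kk'}-\lambda_k\bar s_{kk'}+o_P(n^{-1/2})$. Inserting (11) and $\lambda_k+d_N=\bar\beta_k+b_N$ proves the second expansion.

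Finally, the off-diagonal entries of both $\hat\Gamma$ and $\hat S$ are $O_P(n^{-1/2})$. So the $(k,k)$ entry of $\hat\Gamma\hat S\hat\Gamma^\top=I_p$ reads $\hat\gamma_{kk}^2\bar s_{kk}=1+O_P(n^{-1})$, which gives the first expansion. ∎

**Corollary 6.1.1.** *Under the assumptions of Theorem 6.1.1, $\sqrt n\operatorname{vec}(\hat\Gamma-I_p)$ is asymptotically normal with mean zero. If $M=I_q$, the asymptotic variances are*
$$\operatorname{ASV}(\hat\gamma_{kk})=\frac{\bar\beta_k-1}{4q},$$
$$\operatorname{ASV}(\hat\gamma_{kk'})=\frac{\bar\omega_k+\bar\omega_{k'}-\bar\beta_k^2+2\delta_{kk'}+(q-1)\bar\beta_k+(q-7)\bar\beta_{k'}+c_N}{q(\bar\beta_k-\bar\beta_{k'})^2},\qquad k\ne k',$$
*where $c_0=\sum_{j\ne k,k'}\bar\beta_j+pq-2p-4q+15$ and $c_1=q\sum_{j\ne k,k'}\bar\beta_j-pq+11$.*

*Proof.* The leading terms in Theorem 6.1.1 are normalized sums of i.i.d. centered variables with finite variance, so they are jointly asymptotically normal. The diagonal formula follows from $\operatorname{var}\|z_k\|^2=q(\bar\beta_k-1)$.

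For $k\neq k'$, by (3), the asymptotic variance is $\mathrm Eh^2/\{q(\bar\beta_k-\bar\beta_{k'})\}^2$, where
$$h=t_{kk'}-(\bar\beta_k+b_N)z_k^\top Mz_{k'}.$$
Let $H_j=z_jz_j^\top$ for $N=0$ and $H_j=\|z_j\|^2I_q$ for $N=1$. Then $\mathrm EH_j=q^NI_q$ and
$$\Phi_N(ZZ^\top)_{kk'}=(\|z_k\|^2+\|z_{k'}\|^2)\,z_k^\top z_{k'}+\sum_{j\ne k,k'}z_k^\top H_jz_{k'}.$$
Put
$$w_k=(\|z_k\|^2-q+1)z_k-\xi_k,\qquad D=(\bar\beta_k+b_N)M-(b_N-3)I_q.$$
Since $b_N-3=2(q-1)+(p-2)q^N$, we obtain
$$h=\big[w_k^\top z_{k'}+z_k^\top w_{k'}-z_k^\top Dz_{k'}\big]+\sum_{j\ne k,k'}z_k^\top(H_j-\mathrm EH_j)z_{k'}.$$
The $j$th summand has conditional mean zero given the other rows, and it is the only term involving $z_j$. It is therefore uncorrelated with all the other terms. Its variance is
$$\mathrm E\|H_j-\mathrm EH_j\|^2=\begin{cases}q(\bar\beta_j+q-2),&N=0,\\ q^2(\bar\beta_j-1),&N=1.\end{cases} \tag{12}$$

The $l$th entry of $w_k$ is $(z_{kl}^3-\xi_{kl})+\sum_{l'\ne l}z_{kl}(z_{kl'}^2-1)$, a sum of uncorrelated terms. Hence
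$$\mathrm E\|w_k\|^2=q\{\bar\omega_k+(q-1)(\bar\beta_k-1)\},\qquad \mathrm E\,w_kz_k^\top=C_k:=\operatorname{diag}(\beta_{k1},\dots,\beta_{kq}).$$
As rows $k$ and $k'$ are independent, the square bracket has variance
$$\mathrm E\|w_k\|^2+\mathrm E\|w_{k'}\|^2+2\operatorname{tr}(C_kC_{k'})-2\operatorname{tr}\{D(C_k+C_{k'})\}+\|D\|^2. \tag{13}$$
If $M=I_q$, then $D=(\bar\beta_k+3)I_q$, and the last three terms of (13) add up to $q(2\delta_{kk'}-\bar\beta_k^2-6\bar\beta_{k'}+9)$. Adding (12) over $j\ne k,k'$ to (13) gives $q$ times the stated numerator. ∎

### 6.2. Variances under arbitrary mixing

Formulas (12) and (13) hold for every $M$. They therefore also settle the case of non-orthogonal mixing, which [7] examines by simulation.

**Corollary 6.2.1.** *Under the assumptions of Theorem 6.1.1, let $\Delta=M-I_q$ and $\theta_k=\bar\beta_k+b_N$. Then*
$$\operatorname{ASV}(\hat\gamma_{kk})=\frac{2\|M\|^2+\sum_lM_{ll}^2(\beta_{kl}-3)}{4q^2},$$
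*and $\operatorname{ASV}(\hat\gamma_{kk'})$ equals its value in Corollary 6.1.1 plus*
$$\frac{\theta_k^2\|\Delta\|^2-2\theta_k\sum_l\Delta_{ll}(\beta_{kl}+\beta_{k'l})}{q^2(\bar\beta_k-\bar\beta_{k'})^2}.$$

*Proof.* The first formula follows from $\operatorname{var}(z_k^\top Mz_k)=\sum_lM_{ll}^2(\beta_{kl}-1)+2\sum_{l\ne l'}M_{ll'}^2$. For the second, substitute $D=(\bar\beta_k+3)I_q+\theta_k\Delta$ in (13) and use $\operatorname{tr}\Delta=0$. ∎

## 7. Concluding remarks

The limit theorem for MFOBI and TFOBI rests on the two equations (5) and the moment rule of Lemma 3.2.1. The constant $b_N$ in the expansion is the sum of the eigenvalue shift $a_N$ and the coefficient $d_N$ with which the inverse covariance matrix acts on an off-diagonal entry.

The standardization of the other modes matters only through (4). Any estimate with that property can therefore be used there without changing the limit. The mixing affects the limiting distribution of $\hat\Gamma_L\Omega_L$ only through $M$, which enters only through $\bar s_{kk'}$. Finally, six moments are the natural requirement, since the limiting variances involve $\omega_{kl}=\operatorname{var}(z_{kl}^3)$.
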